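\documentclass[aps,pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Megahertz coupling of single molecular spins to lumped element resonators through exchange with a disordered superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest coupling reported between one molecular spin and a superconducting lumped-element resonator is about $100$ kHz. We show theoretically that a thin, disordered nanoconstriction can exceed this value by more than an order of magnitude. With spin-orbit scattering, the zero-point supercurrent induces a spin density that varies randomly from site to site, and a molecule in electronic contact with the film feels it through exchange. We derive the resulting spin-photon coupling and its probability distribution, to leading order in the exchange constant and the sheet resistance. For a $20\times60$ nm$^2$ tungsten silicide constriction and a dimensionless exchange of $0.04$ to $0.1$, the range found for organic radicals on gold, the root-mean-square coupling is $0.76$ to $1.9$ MHz at $1.79$ GHz, and $1.3$ to $3.3$ MHz at $5.6$ GHz. This is $60$ to $160$ times the coupling to the magnetic field of the same wire. The mechanism works for an isotropic spin $1/2$ and needs no magnet, junction or very low impedance. We also bound the added quasiparticle relaxation of the spin in terms of the resonator quality factor. These are predictions, and they require an oxide-free contact.
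\end{abstract}
\maketitle

\section{Introduction}

Molecular spins are reproducible qubits whose properties can be set by chemical synthesis \cite{Gaita2019}. A processor built from them needs a way to read and connect individual molecules, and superconducting resonators are a natural choice \cite{Jenkins2016,Chiesa2023}. The main obstacle is the small coupling $G_1$ between one spin and one photon.

The usual remedy is to concentrate the microwave magnetic field, using low-inductance lumped-element resonators (LERs) \cite{Eichler2017} and nanoconstrictions \cite{Gimeno2020}. Rub\'in-Osanz \emph{et al.} combined the two and inferred $G_1/2\pi\sim100$ kHz at $1.79$ GHz from the Purcell relaxation of perchlorotriphenylmethyl (PTMr) radicals \cite{Rubin2025}. For more recent parallel-plate LERs, the calculated coupling to a free electron spin $50$ nm from the wire is $7.2$ kHz \cite{Pscherer2026}. The largest values we know to have been proposed for a single spin in a LER are $0.24$ MHz at $5.6$ GHz and $0.39$ MHz at $7.4$ GHz, for donors inside a two-layer nanospiral \cite{Sarabi}. Megahertz couplings are found in other settings, namely quantum dot and Andreev spins \cite{Mi2018,Andreev2026}, and are predicted when a magnon replaces the photon \cite{Gonzalez2024}. Electric coupling has been proposed for special molecular clusters \cite{Trif2008}.

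The $100$ kHz of Ref.~\cite{Rubin2025} is three times the magnetostatic estimate for that device. Its authors suggested that molecules at the surface might interact with the superconducting electrons in some other way, but gave no mechanism. Exchange is the obvious candidate. It acts on the electronic spin density, however, and a supercurrent in an isotropic singlet superconductor induces none on average.

In this work we use the fact that a single molecule probes one point of one disordered sample. At that point the induced spin density is not zero. We calculate its statistics and obtain
\begin{equation}
\label{eq:main}
G_{\rm rms}\equiv\bigl(\overline{G_1^2}\bigr)^{1/2}\geq
|\lambda|\,\frac{R_\square}{R_K}
\sqrt{\frac{\pi F}{8}\,\frac{p\,\omega_{\rm r}D}{wl}} .
\end{equation}
Here $\lambda$ is the dimensionless exchange, $R_K=h/e^2$, and $\omega_{\rm r}$ is the LER frequency. The constriction has width $w$, length $l$, normal sheet resistance $R_\square$ and diffusion constant $D$, and it provides a fraction $p$ of the total inductance. The factor $F$ tends to $4/\pi-1$ for strong spin-orbit scattering. Equality holds in a thin film away from its edges.

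Several ingredients are known. A supercurrent polarizes a superconductor that lacks inversion symmetry \cite{Edelstein1995}, and a magnetic impurity in such a material drives currents \cite{Pershoguba2015}. Random current-induced spin densities have been studied in normal conductors \cite{Zyuzin1990,Duckheim2008}, and spin-orbit scattering splits Andreev levels in a phase-biased junction \cite{Chtchelkatchev2003,Beri2008}. Our disorder average adapts the theory of long-range speckle correlations \cite{Stephen1987,Akkermans2007}. To our knowledge, the local variance in the superconducting state and its use for spin-photon coupling are new.

Section~\ref{sec:model} defines the circuit and the model. Section~\ref{sec:results} derives Eq.~(\ref{eq:main}), evaluates it for three designs and discusses relaxation. Section~\ref{sec:conclusions} concludes. The work is analytical and reports no measurements or simulations.

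\section{Theoretical details}
\label{sec:model}

\subsection{Design of the lumped-element resonator}

The inductor consists of an ordinary wire of inductance $L_0$ in series with a straight constriction, made of a dirty superconductor of thickness $d$ and gap $\Delta$. The kinetic inductance of the constriction is \cite{Mattis1958}
\begin{equation}
\label{eq:Lk}
L_{\rm c}=L_\square\frac{l}{w},\quad
L_\square=\frac{\hbar R_\square}{\pi\Delta},\quad
\frac1{R_\square}=2e^2\nu Dd ,
\end{equation}
where $\nu$ is the normal density of states per spin and unit volume. We write $L=L_0+L_{\rm c}$ and $p=L_{\rm c}/L$.

The current operator is $I(a+a^\dagger)$, with $I=(\hbar\omega_{\rm r}/2L)^{1/2}$. A current $I$ produces a superconducting phase drop $2eL_{\rm c}I/\hbar$ along the constriction. Let $\chi$ be half the phase and $\mathbf q=\nabla\chi$. Then
\begin{equation}
\label{eq:q}
q=\frac{eL_\square I}{\hbar w},\qquad
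q^2=\frac{p}{wl}\,\frac{\hbar\omega_{\rm r}}{\Delta}\,\frac{R_\square}{R_K}.
\end{equation}
Magnetic screening changes this uniform flow by a relative amount of order $\mu_0w/L_\square$, which is below $10^{-3}$ in our examples.

\subsection{Contact between the molecule and the inductor}

A molecular spin $S=1/2$ touches the film at $\br_0$ and interacts with its electrons through the Kondo Hamiltonian
\begin{equation}
\label{eq:Kondo}
H_{\rm ex}=\frac J2\,\mathbf S\cdot\psi^\dagger(\br_0)\boldsymbol\sigma\psi(\br_0),
\qquad \lambda=J\nu_0 .
\end{equation}
Here $\nu_0$ is the mean local density of states at the contact, which may differ from $\nu$. As usual, states far above the gap are taken to have been eliminated \cite{Anderson1970}, so that $\lambda$ is the effective coupling at energies of order $\Delta$. We assume $|\lambda|\ll1$, so the spin is not screened.

For $\hbar\omega_{\rm r}\ll\Delta$, the electrons follow the resonator adiabatically. Let $\mathbf m$ be the value of $\langle\psi^\dagger\boldsymbol\sigma\psi\rangle$ induced at $\br_0$ by the current $I$. To first order in $J$, Eq.~(\ref{eq:Kondo}) becomes $(J/2)\,\mathbf S\cdot\mathbf m\,(a+a^\dagger)$. Its resonant part is $\hbar G_1(aS^++a^\dagger S^-)$, with
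\begin{equation}
\label{eq:G1}
\hbar G_1=\tfrac14|J|\,|\mathbf m_\perp| ,
\end{equation}
where $\mathbf m_\perp$ is the component normal to the static field.

\subsection{Electronic model and range of validity}
\label{ssec:validity}

We use BCS theory at $k_BT\ll\Delta$. The normal-state Hamiltonian $h$, measured from the Fermi level, is invariant under time reversal. It contains short-range potential and spin-orbit scatterers that are isotropic on average. The elastic time is $\tau$, the mean free path is $\ell=v_F\tau$, and $D=v_F\ell/3$. The spin relaxation time of the conduction electrons is $\tau_s\gg\tau$, and the coherence length is $\xi=(\hbar D/\Delta)^{1/2}$.

All results, including the inequalities, hold to leading order in
\begin{equation}
\label{eq:small}
|\lambda|,\quad \frac{R_\square}{R_K},\quad \frac1{k_F\ell},\quad
\frac{\ell}{\min(d,\xi)},\quad q\xi,\quad \frac{\hbar\omega_{\rm r}}{\Delta}.
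\end{equation}
The spin-orbit parameter $\eta=\hbar/(\Delta\tau_s)$ is arbitrary. The static field lies in the film plane, and its Zeeman energy is close to $\hbar\omega_{\rm r}$, so we neglect its effect on the condensate. Time reversal forbids a change of $|\Delta|$ linear in the current. Sample-specific variations of $\Delta$ and $\mathbf q$ are of higher order in $R_\square/R_K$.

\section{Results and discussion}
\label{sec:results}

\subsection{Spin density induced by the supercurrent}

We first fix the disorder and express $\mathbf m$ through normal-state propagators. We set $\hbar=1$ until Eq.~(\ref{eq:varm}).

Use the Nambu spinor $(\psi_\uparrow,\psi_\downarrow,\psi_\downarrow^\dagger,-\psi_\uparrow^\dagger)$, with Pauli matrices $\rho_i$ in particle-hole space, and gauge the phase out of the order parameter. The diagonal blocks of the Hamiltonian become $e^{-i\chi}he^{i\chi}$ and $-e^{i\chi}he^{-i\chi}$. To first order in $\chi$,
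\begin{equation}
H=h\rho_z+\Delta\rho_x+V,\qquad V=i[h,\chi].
\end{equation}
For uniform flow, $V=\mathbf q\cdot\mathbf v$, with $\mathbf v$ the velocity operator. The unperturbed Green function at imaginary frequency $i\epsilon$ is
\begin{equation}
\hat{\cG}=-(i\epsilon+h\rho_z+\Delta\rho_x)\,\mathcal R,
\end{equation}
where $\mathcal R=(E^2+h^2)^{-1}$ and $E=(\epsilon^2+\Delta^2)^{1/2}$. Linear response gives
\begin{equation}
\label{eq:Kubo}
m_a=\frac12\int\frac{d\epsilon}{2\pi}\,
\tr_\sigma\tr_\rho\,\sigma_a\langle\br_0|\hat{\cG}V\hat{\cG}|\br_0\rangle .
\end{equation}

Define the normal-state resolvent $\cG=(iE-h)^{-1}$. Then $\mathcal R=(\cG^\dagger-\cG)/2iE$ and $h\mathcal R=-(\cG+\cG^\dagger)/2$, so that
\begin{align}
\tfrac12\tr_\rho\hat{\cG}V\hat{\cG}
={}&(\Delta^2-\epsilon^2)\mathcal RV\mathcal R+h\mathcal RVh\mathcal R\notag\\
={}&\frac{\Delta^2}{2E^2}(\cG V\cG^\dagger+\cG^\dagger V\cG)\notag\\
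&+\frac{\epsilon^2}{2E^2}(\cG V\cG+\cG^\dagger V\cG^\dagger).
\label{eq:split}
\end{align}
The last line does not contribute to Eq.~(\ref{eq:Kubo}), because $\cG V\cG=i[\cG,\chi]$ has no diagonal element in position. Time reversal sends $\cG\to\cG^\dagger$, $V\to-V$ and $\sigma_a\to-\sigma_a$. The two remaining terms, whose traces are real, therefore contribute equally. We obtain
\begin{align}
m_a&=\int\frac{d\epsilon}{2\pi}\,\frac{\Delta^2}{E^2}\,X_a(E),\label{eq:m}\\
X_a(E)&=\tr_\sigma\sigma_a\langle\br_0|\cG V\cG^\dagger|\br_0\rangle .\label{eq:X}
\end{align}
These relations hold for every realization of the disorder.

\subsection{Statistics of the induced spin density}

\subsubsection{Disorder average}

We use the standard ladder expansion \cite{Akkermans2007}. At fixed $D$, each diffusion ladder carries a factor $1/\nu$. Each short-range block of averaged propagators carries a factor $\nu$, whether it joins several ladders (a Hikami box) or ends one. A connected diagram with $n$ ladder loops is thus of order $\nu^{1-n}$, and each loop costs a factor of order $R_\square/R_K$. The leading diagrams are trees.

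Let $P$ be a diffusion propagator. A ladder that ends on a vertex $V$ alone gives $\int d^3r\,\mathbf q\cdot\nabla P$. This vanishes, since $\nabla\cdot\mathbf q=0$ and no current crosses the surface. All branches of a tree must therefore end at $\br_0$, and $\overline{X_a}=0$ at this order.

The product $X_a(E)X_b(E')$ contains two electron lines, $\cG V\cG^\dagger$ and $\cG'V\cG'^\dagger$, each running from $\br_0$ to $\br_0$. Their four ends can terminate two ladders, so the tree is a chain. Only a pair made of one $\cG$ and one $\cG^\dagger$ diffuses. This leaves two cases.

(i) The chain has two ladders, pairing $\cG$ with $\cG'^\dagger$ and $\cG'$ with $\cG^\dagger$. The two vertices must lie in the same box, because passing only one of them produces a pair that does not diffuse.

(ii) The chain has a single ladder, which may be a diffuson or a Cooperon. Both vertices must then lie within about $\ell$ of $\br_0$. This replaces the factor $(q\xi)^2$ of case (i) by $(q\ell)^2$. Such terms, like those with no ladder, are negligible in the dirty limit.

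To evaluate case (i), define the singlet propagator $P_0$ and the triplet propagators $P_1=P_2=P_3$ by
\begin{equation}
\label{eq:P}
(-D\nabla^2+E+E'+\Gamma_\mu)P_\mu(\br)=\delta(\br-\br_0),
\end{equation}
with reflecting boundaries, $\Gamma_0=0$ and $\Gamma_{1,2,3}=1/\tau_s$. Each ladder equals $P_\mu/(2\pi\nu\tau^2)$. Each termination at $\br_0$ equals $\int d^3r\,|\overline{\cG}(\br_0,\br)|^2=2\pi\nu_0\tau$. With $\overline{\cG}(\mathbf k)=(i/2\tau-\varepsilon_k)^{-1}$, the box is
\begin{equation}
\int\frac{d^3k}{(2\pi)^3}(\mathbf q\cdot\mathbf v)^2|\overline{\cG}(\mathbf k)|^4
=4\pi\nu\tau^2Dq^2 .
\end{equation}
An extra impurity line across the box leaves one velocity vertex on each side, so it vanishes on angular averaging. The product of the box, two ladders and two terminations is $4\pi\nu Dq^2(\nu_0/\nu)^2P_\mu P_{\mu'}$.

It remains to sum over spin. The pair $\cG_{\alpha\gamma}\cG'^*_{\alpha'\gamma'}$ carries the tensor $\frac12\sum_\mu P_\mu(\sigma_\mu)_{\alpha\alpha'}(\sigma_\mu)_{\gamma'\gamma}$, with $\sigma_0=1$. The box conserves spin and gives $\tr\sigma_\mu\sigma_{\mu'}=2\delta_{\mu\mu'}$. Contracting the indices at $\br_0$ leaves
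\begin{equation}
\frac12\sum_{\mu=0}^3P_\mu^2\tr(\sigma_a\sigma_\mu\sigma_b\sigma_\mu)
=\delta_{ab}(P_0^2-P_1^2).
\end{equation}
The covariance is therefore
\begin{equation}
\label{eq:cov}
\overline{X_a(E)X_b(E')}=\delta_{ab}\frac{4\pi D\nu_0^2}{\nu}
\int d^3r\,q^2\,(P_0^2-P_1^2).
\end{equation}

The same power counting fixes the distribution. Every cumulant of $X$ is at most of first order in $\nu$. The $n$th cumulant, in units of the standard deviation, is then of order $(R_\square/R_K)^{n/2-1}$ or smaller. To leading order, $\mathbf m$ is an isotropic Gaussian vector.

\subsubsection{Comparison with known limits}

Three checks test the normalization. First, replace $\sigma_a$ in Eq.~(\ref{eq:X}) by the velocity along the wire. Its average is then $4\pi\nu Dq$, and Eq.~(\ref{eq:m}) gives a current density $2\pi e\nu D\Delta q$. This reproduces the kinetic inductance in Eq.~(\ref{eq:Lk}).

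Second, consider spinless waves, for which Eq.~(\ref{eq:cov}) holds without $P_1$. The definition of $V$ gives
\begin{equation}
X=-2\langle\br_0|\cG\,E\,[\chi-\chi(\br_0)]\,\cG^\dagger|\br_0\rangle ,
\end{equation}
even if $E$ depends on position. Let $E$ vanish in a wire and be positive in two reservoirs, where $\chi=1$ and $0$. Then $-X/2\pi\nu_0$ is the fluctuation of the fraction of the local intensity that comes from the first reservoir. At $x_0=yl$ this fraction has mean $1-y$. Inserting $q=1/l$ and $P_0=x_<(l-x_>)/(Dwdl)$ gives the variance $2y^2(1-y)^2/3g$, where $g=2\pi\nu Dwd/l$. The relative variance at the exit is $2/3g$, the known result for total transmission \cite{Mello1988}.

Third, Eq.~(\ref{eq:cov}) vanishes without spin-orbit scattering, as spin conservation requires. For strong spin mixing the number of mixed channels doubles. Each spin component then has half the spinless variance, and their difference has the full spinless variance. This agrees with the coefficient of $P_0^2$.

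\subsubsection{Evaluation for a nanoconstriction}

Since $E+E'\geq2\Delta$, the integrand of Eq.~(\ref{eq:cov}) decays within a distance $\xi/2\sqrt2$ of the molecule. A few such lengths from the ends, we may treat the wire as infinite and $q$ as constant. Let $K(s)$ be the probability density for diffusive return to $\br_0$ after a time $s$. Then
\begin{equation}
\label{eq:heat}
\int d^3r\,(P_0^2-P_1^2)=\int_0^\infty\! ds\,sK(s)\,e^{-(E+E')s}(1-e^{-s/\tau_s}).
\end{equation}

For a rectangular cross section, $K$ is a product of three factors. The factor along the wire is $(4\pi Ds)^{-1/2}$. The factor across the width is at least as large, because all image terms are positive. The factor across the thickness is at least $1/d$, the first term of its eigenfunction expansion. Hence $K\geq1/(4\pi Dsd)$, with equality in a thin film away from the edges. The integrand of Eq.~(\ref{eq:heat}) is positive, so
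\begin{equation}
\label{eq:cov2D}
\overline{X_a(E)X_a(E')}\geq\frac{\nu_0^2q^2}{\nu d}
\left[\frac1{E+E'}-\frac1{E+E'+1/\tau_s}\right].
\end{equation}

Now substitute $\epsilon=\Delta\tan u$ in Eq.~(\ref{eq:m}). This gives $E=\Delta\sec u$ and $d\epsilon\,\Delta^2/E^2=\Delta\,du$. Let $x=(\sec u+\sec u')^{-1}$, and let $\langle\cdots\rangle$ denote the uniform average over $u,u'\in(-\pi/2,\pi/2)$. Each component of the spin density obeys
\begin{equation}
\label{eq:varm}
\overline{m_a^2}\geq\frac{\nu_0^2\Delta q^2}{4\nu d}\,F(\eta),\qquad
F(\eta)=\left\langle\frac{\eta x^2}{1+\eta x}\right\rangle .
\end{equation}
This expression is unchanged when $\hbar$ is restored.

The limit $F_\infty=\langle x\rangle$ can be found exactly. Put $u=\alpha+\beta$ and $u'=\alpha-\beta$, and let $\mathcal T$ be the triangle $\alpha,\beta>0$, $\alpha+\beta<\pi/2$. Then
\begin{equation}
F_\infty=\frac4{\pi^2}\iint_{\mathcal T}
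\left[\frac{\cos\alpha}{\cos\beta}+\frac{\cos\beta}{\cos\alpha}
-\frac1{\cos\alpha\cos\beta}\right]d\alpha\,d\beta .
\end{equation}
Each of the first two terms integrates to $\pi/2$. With $z=\tan(\beta/2)$, the third gives
\begin{equation*}
\int_0^{\pi/2}\frac{\ln\cot(\beta/2)}{\cos\beta}\,d\beta
=-2\int_0^1\frac{\ln z}{1-z^2}\,dz=\frac{\pi^2}4 .
\end{equation*}
Thus $F_\infty=4/\pi-1\simeq0.273$.

For finite $\eta$, the function $\eta x^2/(1+\eta x)$ is convex in $x$, so Jensen's inequality bounds $F$ from below. The condition $x\leq1/2$ bounds it from above:
\begin{equation}
\label{eq:Fbounds}
\frac{\eta}{\eta+1/F_\infty}\leq\frac{F(\eta)}{F_\infty}\leq\frac{\eta}{\eta+2}.
\end{equation}

\subsection{Optimizing the single spin-photon coupling}

\subsubsection{Coupling strength and its distribution}

Two components of $\mathbf m$ enter Eq.~(\ref{eq:G1}), so Eq.~(\ref{eq:varm}) gives
\begin{equation}
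\label{eq:Gq}
(\hbar G_{\rm rms})^2\geq\frac{\lambda^2F\Delta\,q^2}{32\,\nu d}.
\end{equation}
From Eq.~(\ref{eq:Lk}), $1/\nu d=4\pi\hbar DR_\square/R_K$. Inserting this and Eq.~(\ref{eq:q}) yields Eq.~(\ref{eq:main}). The gap cancels, except through $F$. Because $\mathbf m_\perp$ is a two-dimensional Gaussian vector,
\begin{equation}
\label{eq:Rayleigh}
\mathrm{Prob}(G_1>G)=\exp(-G^2/G_{\rm rms}^2).
\end{equation}
The coupling of a given molecule is fixed by the frozen disorder and can be calibrated. A real surface may add a nonzero mean to $\mathbf m$ \cite{Edelstein1995}. Shifting a centered Gaussian can only increase both $G_{\rm rms}$ and the probability in Eq.~(\ref{eq:Rayleigh}).

Equation~(\ref{eq:main}) changes the design rule for the inductor. The magnetic field of a wire is set by its current, and kinetic inductance reduces that current. The exchange field is set by the phase gradient, which grows with kinetic inductance. One should therefore use a resistive film of heavy elements, make the constriction small, and let it dominate $L$. Once $L_{\rm c}\geq L_0$, removing all remaining inductance gains at most a factor $\sqrt2$.

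\subsubsection{Estimates for tungsten silicide constrictions}

We take $d=4$ nm, $R_\square=500\ \Omega$, $D=0.7$ cm$^2$/s and $\Delta=0.55$ meV. These are round values typical of amorphous WSi \cite{Zhang2016,Zhang2018}, which has already been used for LER inductors \cite{Larson2025}. They give $L_\square\simeq190$ pH, $\xi\simeq9$ nm and $R_\square/R_K\simeq0.019$. Amorphous films do not have a large $k_F\ell$. We follow the usual practice of applying the diffusive theory to them with empirical $D$ and $R_\square$, so the numbers below are estimates.

We assume $\tau_s=0.1$ ps. This is longer than the Abrikosov-Gor'kov estimate $\tau(137/Z)^4$ \cite{Abrikosov1962}, which is about $0.01$ ps for $Z=74$ and $\tau=1$ fs. Then $\eta\simeq12$, and Eq.~(\ref{eq:Fbounds}) gives $F\geq0.209$. A $\tau_s$ ten times longer would lower the quoted couplings by a factor $1.8$, and one fifty times longer by a factor $3.5$. For the rest of the circuit we take $L_0=0.23$ nH, as in the single-wire LER of Ref.~\cite{Rubin2025}.

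The least certain input is $\lambda$. Tunneling spectra of an organic radical weakly bound to Au(111) give a dimensionless exchange of about $0.04$ \cite{Zhang2013}. A PTM radical between gold electrodes has a Kondo temperature $T_K$ of a few kelvin \cite{Frisenda2015}. With $k_BT_K\sim(1\ {\rm eV})\,e^{-1/\lambda}$, this corresponds to $\lambda\simeq0.12$ even before renormalization. We use $0.04$ and $0.1$ as reference values. We know of no measurement on WSi, and an oxide or insulating cap would suppress $\lambda$ exponentially.

\begin{table}[t]
\caption{Three LER designs. $G_{\rm Oe}=\mu_B\mu_0I/(2\hbar w)$ is the coupling to the magnetic field just above the center of the strip. The $G_{\rm rms}$ entries follow from Eq.~(\ref{eq:main}) with $F=0.209$, rounded down.}
\label{tab:designs}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & A & B & C\\ \hline
$w\times l$ (nm$^2$) & $50\times100$ & $20\times60$ & $20\times60$\\
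$\omega_{\rm r}/2\pi$ (GHz) & 1.79 & 1.79 & 5.6\\
Capacitance (pF) & 13 & 9.9 & 1.0\\
$p$ & 0.62 & 0.71 & 0.71\\
$I$ (nA) & 31 & 27 & 48\\
$G_{\rm Oe}/2\pi$ (kHz) & 5.5 & 12 & 21\\
$G_{\rm rms}/2\pi$ (MHz), $\lambda=0.04$ & 0.35 & 0.76 & 1.3\\
$G_{\rm rms}/2\pi$ (MHz), $\lambda=0.1$ & 0.87 & 1.9 & 3.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:designs} lists the results. In all three designs $q\xi<0.007$ and $\hbar\omega_{\rm r}/\Delta<0.05$. Both $G_{\rm rms}$ and $G_{\rm Oe}$ are proportional to $I/w$, so their ratio depends only on the film and the contact. Here it is about $1600\,|\lambda|$.

Design A keeps the frequency and constriction width of Ref.~\cite{Rubin2025} and exceeds its $100$ kHz by a factor $3.5$ to $8.7$. Design B exceeds it by a factor $7.6$ to $19$, and stays above it down to $\lambda=0.006$. Design C exceeds the nanospiral proposal \cite{Sarabi} at the same frequency by a factor $5$ to $14$.

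These couplings are typical of the molecules in contact with the film. In design B with $\lambda=0.1$, Eq.~(\ref{eq:Rayleigh}) places more than $99\%$ of them above $100$ kHz and three quarters above $1$ MHz. Since the collective coupling obeys $\overline{G_N^2}=NG_{\rm rms}^2$, about $50$ polarized molecules would match the $13.2$ MHz that Ref.~\cite{Rubin2025} obtained with $5\times10^{12}$.

\subsection{Towards strong coupling: relaxation by quasiparticles}

Contact with the film also opens a relaxation channel. In a fully gapped film without quasiparticles it is closed, because a spin flip cannot break a pair. Residual quasiparticles reopen it, but they damp the resonator too. The two effects can be compared directly.

Let the quasiparticles have a small, spatially uniform occupation $n(\mathcal E)$. Put $\mathcal E'=\mathcal E+\hbar\omega_{\rm r}$ and define
\begin{equation}
W=\int_\Delta^\infty d\mathcal E\,
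\frac{(\mathcal E\mathcal E'+\Delta^2)\,[n(\mathcal E)-n(\mathcal E')]}
{\sqrt{(\mathcal E^2-\Delta^2)(\mathcal E'^2-\Delta^2)}} .
\end{equation}
Spin density and current are both odd under time reversal, so they share this coherence factor. For a resonant spin, the golden rule applied to Eq.~(\ref{eq:Kondo}) gives the Hebel-Slichter form $\Gamma_\downarrow-\Gamma_\uparrow=\pi\lambda^2W/\hbar$ \cite{Hebel1959}. The Mattis-Bardeen conductivity has $\sigma_1/\sigma_n=2W/\hbar\omega_{\rm r}$ and $\sigma_2/\sigma_n=\pi\Delta/\hbar\omega_{\rm r}$ \cite{Mattis1958}. The quality factor therefore obeys $1/Q\geq p\,\sigma_1/\sigma_2=2pW/\pi\Delta$. Eliminating $W$ gives
\begin{equation}
\label{eq:T1}
\frac1{T_1^{\rm qp}}=\Gamma_\downarrow+\Gamma_\uparrow
\leq(2\bar n+1)\,\frac{\pi^2\lambda^2\Delta}{2\hbar\,pQ}.
\end{equation}
Here $\bar n=\Gamma_\uparrow/(\Gamma_\downarrow-\Gamma_\uparrow)$ is the Bose occupation at the effective quasiparticle temperature.

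Consider design C with $\lambda=0.1$ and $\bar n\ll1$. For $Q=10^4$, the photon loss rate is $\kappa/2\pi=0.56$ MHz and $1/2\pi T_1^{\rm qp}\lesssim0.92$ MHz. For $Q=7.7\times10^4$, the internal value measured with a Nb constriction \cite{Rubin2025}, the rates fall to $0.07$ and $0.12$ MHz. In both cases they lie below the $3.3$ MHz coupling. That coupling also exceeds the $1.2$ MHz decoherence rate reported for concentrated PTMr films \cite{Rubin2025}.

Equation~(\ref{eq:T1}) does not cover subgap states, localized quasiparticles \cite{Larson2025}, or noise from nuclear and surface spins. The total line width of an adsorbed molecule will have to be measured.

\section{Conclusions}
\label{sec:conclusions}

A disordered superconductor with spin-orbit scattering converts the zero-point current of a resonator into a local exchange field. We have derived the resulting coupling to a single spin, Eq.~(\ref{eq:main}), and its distribution, Eq.~(\ref{eq:Rayleigh}), within the expansion of Sec.~\ref{ssec:validity}. For exchange strengths known from radicals on gold, the predicted couplings are of the order of $1$ to $3$ MHz. They lie well above the $100$ kHz reported for molecules and the $0.24$ to $0.39$ MHz proposed for nanospiral inductors, and they require only picofarad capacitors.

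We do not claim that this mechanism explains the excess coupling in Ref.~\cite{Rubin2025}, where the native oxide of niobium probably prevents exchange. A test requires depositing molecules on an oxide-free constriction. The signature would be a coupling field whose size and direction differ from one molecule to the next. In particular, the coupling would persist when the static field is parallel to the microwave magnetic field, where the ordinary transverse coupling vanishes.

\end{document}
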